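\documentclass[reqno,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\renewcommand{\i}{{\mathrm i}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kD}{\mathcal D}
\newcommand{\kE}{\mathcal E}
\newcommand{\kO}{\mathcal O}
\newcommand{\kS}{\mathcal S}
\newcommand{\kU}{\mathcal U}
\newcommand{\kV}{\mathcal V}
\newcommand{\kW}{\mathcal W}
\newcommand{\kZ}{\mathcal Z}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Symplectic slow manifolds by a single transformation]{Exponentially accurate symplectic slow manifolds by a single transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kristiansen and Wulff that an analytic slow-fast Hamiltonian system, whose fast part may be a semilinear PDE, has a symplectic slow manifold which is invariant up to an exponentially small error. The original proof composes $\kO(1/\epsilon)$ symplectic maps and estimates the whole Hamiltonian after each of them. Here the slow manifold is found as a graph in the original coordinates, and is then straightened by the flow of one explicit Hamiltonian. We obtain all the estimates of the theorem under the original hypotheses.
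\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s.intro}

Many models in geophysical fluid dynamics, molecular dynamics and plasma physics combine a slow drift with rapid oscillations. One would like to eliminate the oscillations by restricting the system to a \emph{slow manifold}; see the surveys \cite{BK,Mac}. Without normal hyperbolicity such a manifold is in general not invariant, but for analytic systems the error can be made exponentially small in the ratio of the time scales. Kristiansen and Wulff \cite{KW} proved that in a Hamiltonian system this can be achieved by a symplectic change of coordinates, even when there are infinitely many fast degrees of freedom. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Slow-fast systems and almost invariant graphs}
For a system
\[
 \dot w=\epsilon W(w,z),\qquad \dot z=Z(w,z),
\]
the graph $z=\zeta(w)$ is invariant when its \emph{error field}
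\begin{equation}\label{e.error}
 Z(w,\zeta(w))-\epsilon\,\partial_w\zeta(w)\,W(w,\zeta(w))
\end{equation}
vanishes. If $\partial_zZ$ is invertible, a small error field can be reduced by correcting $\zeta$, at the cost of one derivative. This is the basis of the iterative method of Fraser and Roussel \cite{Fra,RF} and of MacKay \cite{Mac}. In the analytic case the error is halved each time the complex domain is narrowed by $\kO(\epsilon)$, which leads to the bound $\kO(\e^{-c/\epsilon})$. That estimate is due to Neishtadt \cite[Lemma 1]{Nei}. It is extended to unbounded fast vector fields in \cite[Appendix A]{KW}, and variants of the iteration that solve only linear equations are discussed in \cite{Kri}.

\subsection{Symplectic slow manifolds}
In the Hamiltonian case one asks for more, namely for symplectic coordinates in which the slow manifold is $\{z=0\}$ and the equations keep their semilinear form. Gelfreich and Lerman \cite{GL} treated one fast degree of freedom by averaging. The general result is \cite[Theorem 2.1]{KW}. Its proof turns every correction of $\zeta$ into a symplectic map by means of a generating function. Each map changes the slow variables and all terms of the Hamiltonian, and most of the work goes into controlling these changes over $\kO(1/\epsilon)$ steps. Lu \cite{Lu} found a simpler step for a Klein--Gordon equation whose fast dynamics is linear to leading order, but he too composes $\kO(1/\epsilon)$ maps. We know of no proof of the general theorem other than that of \cite{KW}.

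\subsection{Straightening a slow manifold once}
We postpone the symplectic geometry until the iteration is over. First we construct a graph $z=\zeta(w)$ with exponentially small error field, without changing coordinates. Then we move $\{z=0\}$ to this graph through the graphs of $t\zeta$, $0\le t\le1$, by the flow of a Hamiltonian which is affine in $z$. The flow is used only once, so Cauchy estimates with fixed margins are enough to control it.

The ingredients have well-known antecedents. The first step is Neishtadt's argument, with the linearization frozen at $z=0$. The second is an explicit instance of the principle, based on Moser's deformation method \cite{Mos}, that an isotopy of symplectic submanifolds extends to an ambient symplectic isotopy; see Auroux \cite{Aur} and \cite[Theorem 1.12]{CdS} for the compact case. Flows of Moser's type that keep a Hamiltonian PDE semilinear are used in the stability theory of solitons \cite{Bam,Cuc}. To pass from the error field to the new Hamiltonian we use MacKay's observation \cite{Mac} that invariance is measured by the derivative of the Hamiltonian in the symplectically orthogonal directions. From \cite{KW} we take the idea that the displacement should depend on $z$ only through a weaker norm. None of these results is assumed below.

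The theorem is stated in Section \ref{s.result} and proved in Section \ref{s.proof}.

\section{Exponential estimates for symplectic slow manifolds}\label{s.result}
After fixing notation in Section \ref{ss.notation}, we recall the hypotheses of \cite{KW} in Section \ref{ss.setting} and state the theorem in Section \ref{ss.main}.

\subsection{Notation}\label{ss.notation}
Let $\kW=\R^{2d_\kW}$ and let $\kZ$ be a real Hilbert space. We use the same letters for their complexifications, with the Hilbert norms $\|\cdot\|$. The inner products $\langle\cdot,\cdot\rangle$ are extended \emph{bilinearly}. Gradients and transposes $B^T$ refer to these bilinear forms, so they preserve analyticity. A map is real analytic if it is analytic and takes real points to real points. The symbol $\kE$ denotes spaces of bounded linear operators, $\partial$ is the full derivative, and a prime stands for $\partial_w$.

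Fix an open set $\kV$ in the real space $\kW$ and an open neighbourhood $\kS$ of $0$ in the real space $\kZ$. We write $\kV+\i\nu$ for the set of complex points at distance less than $\nu$ from $\kV$, similarly $\kS+\i\sigma$, and put
\[
 \kD_{\nu,\sigma}=(\kV+\i\nu)\times(\kS+\i\sigma).
\]

\subsection{Setting and assumptions}\label{ss.setting}
The equations of motion are
\begin{equation}\label{e.sys}
 \dot w=\epsilon J_\kW\nabla_wH_0,\qquad \dot z=J_\kZ\nabla_zH_0,
\end{equation}
where $J_\kW$ is the standard symplectic matrix and
\begin{align*}
 H_0(w,z)&=\tfrac12\langle Lz,z\rangle+V_0(w,z)\\
 &=h_0(w)+\langle r_0(w),z\rangle+\tfrac12\langle(L+a_0(w))z,z\rangle+f_0(w,z).
\end{align*}
The second line is the Taylor expansion at $z=0$, so $f_0=\kO(\|z\|^3)$. Set $A_0=L+a_0$ and $F_0=\nabla_zf_0$. We assume the following on $\kD_{\nu_0,\sigma_0}$.
\begin{itemize}
\item[(H0)] $L$ is bounded and self-adjoint on $\kZ$. The operators $J_\kZ$ and $J_\kZ L$ are closed, densely defined, skew-symmetric and invertible. We equip $\kZ_1=D(J_\kZ)$ with the norm $\|z\|_1=\|J_\kZ z\|$.
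\item[(H1)] $H_0$ is real analytic and $|H_0|\le C_H$.
\item[(H2)] $a_0$ is real analytic with values in $\kE(\kZ;\kZ_1)$, where its norm is at most $C_{a_0}$, and $\|A_0(w)^{-1}\|_{\kE(\kZ_1)}\le K_0/2$.
\item[(H3)] $r_0$ and $F_0$ are real analytic with values in $\kZ_1$, and $\|r_0\|_1\le\delta_0$, $\|F_0\|_1\le C_{F_0}$.
\end{itemize}
The further bounds on $h_0$, $h_0'$ and $f_0$ listed in \cite{KW} will not be used. As in that paper, the data include a finite bound $C_\kS$ for $\|z\|$ on $\kS+\i\sigma_0$, the Hamiltonian may depend on $\epsilon$, and the inner product of $\kZ$ is scaled so that
\[
 Q:=J_\kZ^{-1}\quad\text{satisfies}\quad\|Q\|\le1 .
\]
For an operator $B$ with values in $\kZ_1$ we write $\|B\|_1=\sup_{\|v\|\le1}\|Bv\|_1$. From (H0) we need only
\begin{equation}\label{e.Q}
 Q^T=-Q,\qquad \|Qz\|_1=\|z\|,\qquad \|z\|\le\|z\|_1,\qquad \|Lz\|_1\le\|L\|\,\|z\|_1 .
\end{equation}
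For the last inequality, let $R=(J_\kZ L)^{-1}$. Then $LR=Q$, and transposing gives $RL=Q$. Hence $LQ=LRL=QL$.

The system \eqref{e.sys} is Hamiltonian for the constant symplectic form
\[
 \omega\big((w_1,z_1),(w_2,z_2)\big)=\epsilon^{-1}\langle J_\kW^{-1}w_1,w_2\rangle+\langle Qz_1,z_2\rangle .
\]

\subsection{Main result}\label{ss.main}
Fix $0<\nu<\nu_0$ and $0<\sigma<\sigma_0$. From now on the constants in $\kO(\cdot)$, and the meaning of ``$\delta_0$ small'', depend only on
\[
 C_H,\ C_{a_0},\ K_0,\ C_{F_0},\ C_\kS,\ \nu_0,\ \nu,\ \sigma_0,\ \sigma .
\]

\begin{theorem}\label{t.main}
Assume (H0)--(H3), let $\delta_0$ be small and let $0<\epsilon\le1$. There is a real analytic symplectic diffeomorphism $\Psi:(w,z)\mapsto(w_0,z_0)$ from $\kD_{\nu,\sigma}$ onto an open subset of $\kD_{\nu_0,\sigma_0}$ with the following properties. Expand
\[
 H:=H_0\circ\Psi=h(w)+\langle r(w),z\rangle+\tfrac12\langle(L+a(w))z,z\rangle+f(w,z),
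\]
with $f=\kO(\|z\|^3)$, and put $F=\nabla_zf$. Then, uniformly on $\kD_{\nu,\sigma}$,
\begin{gather}
 \|w_0-w\|=\kO(\epsilon\delta_0),\qquad \|z_0-z\|_1=\kO(\delta_0),\label{e.near}\\
 |h-h_0|,\ \|a-a_0\|_1,\ |f-f_0|,\ \|F-F_0\|_1=\kO(\delta_0),\label{e.coeff}\\
 \|r\|_1\le4\delta_0\,\e^{-C_2/\epsilon}.\label{e.exp}
\end{gather}
The constant $C_2>0$ is given in \eqref{e.C2} and depends only on $K_0$, $C_H$, $C_{F_0}$, $\sigma_0$ and $\nu_0-\nu$.
\end{theorem}

This contains \cite[Theorem 2.1]{KW}, with $C_1=4$ there. The error field of the symplectic manifold $\{z=0\}$ is $J_\kZ r$, whose norm is bounded by \eqref{e.exp}. The proof also shows that $r$ and $F$ are analytic into $\kZ_1$ and that $a$ is analytic into $\kE(\kZ;\kZ_1)$, so the new fast equation is semilinear with the same linear part $J_\kZ L$.

\section{Proof of main result}\label{s.proof}
Section \ref{ss.prelim} lists the standard tools. We construct the graph in Section \ref{ss.graph} and straighten it in Section \ref{ss.flow}. The theorem follows in Section \ref{ss.proof}, and Section \ref{ss.remarks} contains two remarks on the argument.

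\subsection{Preliminary estimates}\label{ss.prelim}
We use three textbook facts about analytic maps between complex Banach spaces; see \cite[Appendix A]{PT} for background. If $\|g\|\le b$ on the ball $\|x\|<R$, then $\|\partial g(0)\|\le b/R$ (Cauchy's estimate). If also $g(0)=0$, then $\|g(x)\|\le b\|x\|/R$ (Schwarz's lemma). Finally, consider a vector field on this ball which is continuous in $t\in[0,1]$, real analytic in $x$ and in some parameters, and bounded by $b<R/2$. Then the solution starting at $0$ exists for $0\le t\le1$, is bounded by $b$, and is real analytic in the parameters (Picard's theorem).

Put $d=(\nu_0-\nu)/5$ and $\kV_j=\kV+\i(\nu_0-jd)$, so that $\kV_5=\kV+\i\nu$. Let $W=J_\kW\nabla_wH_0$ and
\begin{equation}\label{e.C2}
 M=\max\Big\{\frac{C_H}{d},\,\frac{2C_H}{d\sigma_0},\,\frac{4C_{F_0}}{\sigma_0^2}\Big\},\qquad
 C_2=\frac{d\log2}{4K_0M}.
\end{equation}
The set $\kS+\i\sigma_0$ contains the ball $\|z\|<\sigma_0$, and $\partial_zF_0(w,0)=0$. Cauchy's estimate and Schwarz's lemma therefore give
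\begin{equation}\label{e.M}
 \|W\|,\ \|\partial_zW\|\le M,\quad \|\partial_zF_0\|_1\le M\|z\|\qquad\text{for } w\in\kV_1,\ \|z\|\le\sigma_0/2 .
\end{equation}

\subsection{An almost invariant graph}\label{ss.graph}
Applying $Q$ to the error field \eqref{e.error} of a graph $z=\zeta(w)$ gives
\begin{equation}\label{e.rho}
\begin{split}
 \rho[\zeta]&:=\nabla_zH_0(\zeta)-\epsilon Q\zeta'W(\zeta)\\
 &\phantom{:}=r_0+A_0\zeta+F_0(\zeta)-\epsilon Q\zeta'W(\zeta),
\end{split}
\end{equation}
where the argument $w$ is suppressed.

\begin{lemma}\label{l.graph}
For $\delta_0$ small there is a real analytic $\zeta:\kV_2\to\kZ_1$ with
\[
 \|\zeta\|_1\le K_0\delta_0,\qquad \|\rho[\zeta]\|_1\le2\delta_0\,\e^{-C_2/\epsilon}.
\]
\end{lemma}

\begin{proof}
Suppose that $K_0\delta_0\le\min\{1,\sigma_0/2,1/(2K_0M)\}$. Let $\xi=4K_0M\epsilon$, $N=\lfloor d/\xi\rfloor$ and $\kU_n=\kV+\i(\nu_0-d-n\xi)$, so that $\kV_1\supset\kU_n\supset\kV_2$ for $0\le n\le N$. Define
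\[
 \zeta_0=0,\qquad \zeta_{n+1}=\zeta_n-A_0^{-1}\rho[\zeta_n].
\]
We claim that for $n\le N$ these maps are real analytic on $\kU_n$ and satisfy there
\begin{equation}\label{e.ind}
 \|\zeta_n\|_1\le(1-2^{-n})K_0\delta_0,\qquad \|\rho[\zeta_n]\|_1\le2^{-n}\delta_0 .
\end{equation}
This holds for $n=0$, since $\rho[0]=r_0$. Assume it for some $n<N$. By (H2), $\Delta=\zeta_{n+1}-\zeta_n$ is real analytic on $\kU_n$ and $\|\Delta\|_1\le\eta:=2^{-n-1}K_0\delta_0$. This gives the first bound for $n+1$. Since $A_0\Delta=-\rho[\zeta_n]$,
\[
 \rho[\zeta_{n+1}]=F_0(\zeta_{n+1})-F_0(\zeta_n)-\epsilon Q\Delta'W(\zeta_{n+1})-\epsilon Q\zeta_n'\big(W(\zeta_{n+1})-W(\zeta_n)\big).
\]
On $\kU_{n+1}$ Cauchy's estimate gives $\|\Delta'\|\le\eta/\xi$ and $\|\zeta_n'\|\le1/\xi$. By \eqref{e.Q} and \eqref{e.M},
\[
 \|\rho[\zeta_{n+1}]\|_1\le\Big(MK_0\delta_0+\frac{2\epsilon M}{\xi}\Big)\eta\le\frac{\eta}{K_0}=2^{-n-1}\delta_0 .
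\]
This proves \eqref{e.ind}. Take $\zeta=\zeta_N$ and note that $2^{-N}\le2^{1-d/\xi}=2\e^{-C_2/\epsilon}$.
\end{proof}

\subsection{The symplectic transformation}\label{ss.flow}
The next lemma applies to any small graph and does not involve $H_0$.

\begin{lemma}\label{l.flow}
Let $\zeta:\kV_2\to\kZ_1$ be real analytic with $\|\zeta\|_1\le K_0\delta_0$, where $\delta_0$ is small, and let $0<\epsilon\le1$. There is a real analytic map
\[
 \psi=(\psi^w,\psi^z):\kV_5\times\{p\in\kZ:\|p\|<C_\kS+1\}\to\kW\times\kZ_1,
\]
with $\|\psi^w\|=\kO(\epsilon\delta_0)$ and $\|\psi^z\|_1=\kO(\delta_0)$, such that
\begin{equation}\label{e.Psi}
 \Psi(w,z)=(w,z)+\psi(w,Qz)
\end{equation}
is a symplectic diffeomorphism of $\kD_{\nu,\sigma}$ onto an open set and maps $\{z=0\}$ into the graph of $\zeta$.
\end{lemma}

\begin{proof}
On $\kV_3$ the operator $P=\zeta'J_\kW(\zeta')^TQ$ has norm $\kO(\delta_0^2)$ in $\kE(\kZ_1)$. So a Neumann series defines the real analytic maps
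\[
 k_t=(\id+\epsilon t^2P)^{-1}\zeta:\kV_3\to\kZ_1,\qquad 0\le t\le1,
\]
and $\|k_t\|_1,\|k_t'\|_1=\kO(\delta_0)$ on $\kV_4$. Write $\tilde z=z-t\zeta(w)$ and consider the Hamiltonian
\[
 \chi_t(w,z)=\langle Qk_t(w),\,z-t\zeta(w)\rangle .
\]
Since $Q^T=-Q$, its equations of motion are
\begin{equation}\label{e.flow}
 \dot w=-\epsilon J_\kW\big((k_t')^TQ\tilde z+t(\zeta')^TQk_t\big),\qquad \dot z=k_t .
\end{equation}
We take $\Psi$ to be the time-one map of \eqref{e.flow}.

To see that it exists, note that the right-hand side of \eqref{e.flow} has the form $X_t(w,Qz)$. Here $X_t(w,p)$ is real analytic into $\kW\times\kZ_1$ for $w\in\kV_4$ and $\|p\|<C_\kS+2$, and its two components are $\kO(\epsilon\delta_0)$ and $\kO(\delta_0)$. The displacement $\psi_t$ of the solution starting at $(w,z)$ satisfies
\[
 \dot\psi_t=X_t(w+\psi_t^w,\,p+Q\psi_t^z),\qquad \psi_0=0,
\]
with $p=Qz$. Apply Picard's theorem to this equation on the ball of radius $\min\{d,1\}$ in $\kW\times\kZ_1$, with parameters $w\in\kV_5$ and $\|p\|<C_\kS+1$. This gives \eqref{e.Psi} with $\psi=\psi_1$, and integrating each component gives the stated bounds.

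As a time-one map, $\Psi$ is injective and has an invertible derivative. It is symplectic because any two solutions $Y_1,Y_2$ of the variational equation satisfy
\[
 \tfrac{\mathrm d}{\mathrm dt}\,\omega(Y_1,Y_2)=\partial^2\chi_t(Y_1,Y_2)-\partial^2\chi_t(Y_2,Y_1)=0 .
\]
Finally, along solutions of \eqref{e.flow},
\[
 \dot{\tilde z}=k_t-\zeta-t\zeta'\dot w
 =\big[(\id+\epsilon t^2P)k_t-\zeta\big]+\epsilon t\,\zeta'J_\kW(k_t')^TQ\tilde z .
\]
The bracket vanishes by the choice of $k_t$, so $\tilde z$ solves a homogeneous linear equation. If $z=0$ at $t=0$, then $\tilde z\equiv0$, and hence $z=\zeta(w)$ at $t=1$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}\label{ss.proof}
Take $\zeta$ from Lemma \ref{l.graph}, write $\rho=\rho[\zeta]$, and take $\Psi$ from Lemma \ref{l.flow}. Then \eqref{e.near} holds. For $\delta_0$ small, the segment from any point of $\kD_{\nu,\sigma}$ to its image lies in
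\[
 \kD_*=\kV_4\times\big(\kS+\i\tfrac{\sigma+\sigma_0}2\big).
\]
Since $\|Qz\|\le C_\kS$, Cauchy's estimate gives
\begin{equation}\label{e.dp}
 \|\partial_p\psi(w,Qz)\|=\kO(\delta_0)\quad\text{on }\kD_{\nu,\sigma}.
\end{equation}

We first prove \eqref{e.exp}. Fix $w\in\kV_5$. At the point $\Psi(w,0)=(w_0,\zeta(w_0))$ the vector $\tau=\epsilon(W,\zeta'W)$ is tangent to the graph. By \eqref{e.rho} and the definition of $\omega$, at this point
\begin{equation}\label{e.split}
 \partial H_0\,Y=\omega(\tau,Y)+\langle\rho(w_0),Y^z\rangle\qquad\text{for all }Y=(Y^w,Y^z)\in\kW\times\kZ .
\end{equation}
The derivative $\partial\Psi(w,0)$ maps $\kW\times\{0\}$ injectively into the tangent space of the graph, which has the same finite dimension. So $\tau=\partial\Psi(w,0)(\hat w,0)$ for some $\hat w$. Given $\hat z\in\kZ$, choose $Y=\partial\Psi(w,0)(0,\hat z)$. The left-hand side of \eqref{e.split} is then $\langle r(w),\hat z\rangle$. On the right, $Y^z=\hat z+\partial_p\psi^z(w,0)Q\hat z$, and
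\[
 \omega(\tau,Y)=\omega\big((\hat w,0),(0,\hat z)\big)=0
\]
because $\Psi$ is symplectic. Therefore
\[
 r(w)=\rho(w_0)-Q\big(\partial_p\psi^z(w,0)\big)^T\rho(w_0).
\]
By \eqref{e.Q} and \eqref{e.dp}, $\|r(w)\|_1\le2\|\rho(w_0)\|_1$ for $\delta_0$ small. Lemma \ref{l.graph} now gives \eqref{e.exp}.

It remains to prove \eqref{e.coeff}. On $\kD_{\nu_0,\sigma_0}$ the map $\nabla_zV_0=r_0+a_0z+F_0$ is analytic and $\kO(1)$ with values in $\kZ_1$. By Cauchy's estimate, $\|\nabla H_0\|$ and $\|\partial\nabla_zV_0\|_1$ are $\kO(1)$ on $\kD_*$, and so is the norm of $L=\partial_z\nabla_zH_0(w,0)-a_0(w)$. Let $G=H-H_0$ on $\kD_{\nu,\sigma}$. The mean value inequality gives $|G|=\kO(\delta_0)$, and the chain rule gives
\[
 \nabla_zG=L\psi^z+\big((\nabla_zV_0)\circ\Psi-\nabla_zV_0\big)-Q(\partial_p\psi)^T\big((\nabla H_0)\circ\Psi\big).
\]
Each of the three terms is analytic and $\kO(\delta_0)$ with values in $\kZ_1$: the first by \eqref{e.Q}, the second by the mean value inequality, and the third by \eqref{e.Q} and \eqref{e.dp}. Consequently
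\[
 h-h_0=G|_{z=0},\qquad r-r_0=\nabla_zG|_{z=0},\qquad a-a_0=\partial_z\nabla_zG|_{z=0}
\]
satisfy $|h-h_0|,\|r-r_0\|_1,\|a-a_0\|_1=\kO(\delta_0)$, the last by Cauchy's estimate on the ball $\|z\|<\sigma$. Since $\|z\|\le C_\kS$, the two remaining bounds follow from
\begin{align*}
 f-f_0&=G-(h-h_0)-\langle r-r_0,z\rangle-\tfrac12\langle(a-a_0)z,z\rangle,\\
 F-F_0&=\nabla_zG-(r-r_0)-(a-a_0)z .
\end{align*}
The theorem is proved. \qed

\subsection{Remarks on the proof of Theorem \ref{t.main}}\label{ss.remarks}

\begin{remark}
Like the transformation of \cite[Section 3.6]{KW}, the map $\Psi$ fixes any equilibrium $(w^e,0)$ of \eqref{e.sys} with $w^e\in\kV$. Indeed, $r_0(w^e)=0$ and $W(w^e,0)=0$, so by induction $\zeta_n$ and $\rho[\zeta_n]$ vanish at $w^e$. Then $k_t(w^e)=0$, and $(w^e,0)$ is a stationary point of \eqref{e.flow}.
\end{remark}

\begin{remark}
Several parts of the proof in \cite{KW} have no counterpart above. The step in Lemma \ref{l.graph} is explicit, so no nonlinear equation has to be solved for $\zeta$ (Section 3.1 there). A Hamiltonian flow needs no splitting of $\kZ$ into positions and momenta, which removes the spectral construction and the implicit equations of the generating function (Sections 3.2 and 3.3). Above all, $H_0$ stays fixed during the iteration. The two bounds \eqref{e.ind} therefore replace the iterative lemma for $h$, $h'$, $r$, $a$, $(L+a)^{-1}$, $f$ and $F$, together with the three preparatory transformations that make its losses summable (Sections 3.4 and 3.5).
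\end{remark}

\end{document}
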